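# Type I parents and their anomalies: module categories over an arbitrary braided finite tensor category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer and Evans attached to every braided subfactor two type I parents and an isomorphism of their ambichiral systems, without assuming that the braiding is non-degenerate. A full converse was known only for non-degenerate fusion categories. We classify the indecomposable exact module categories over an arbitrary braided finite tensor category, in any characteristic, in terms of their parents. Two parents with a matching equivalence determine an *anomaly*, which is a minimal non-degenerate extension of a symmetric category. They come from a module category exactly when the anomaly is trivial, and the trivializations parametrize these module categories. We also determine which anomalies occur.

## 1. Introduction

### 1.1 Previous results

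Let $N\subset M$ be a braided subfactor with coupling matrix $z_{\lambda\mu}=\langle\alpha^+_\lambda,\alpha^-_\mu\rangle$. Böckenhauer and Evans [BE, Theorems 4.7 and 5.5] construct local intermediate extensions $N\subset M_\pm\subset M$, the *parents*, and an isomorphism of their ambichiral fusion rules. These determine $z$. The braiding may be degenerate.

The strongest later results known to me are the following.

* Fröhlich, Fuchs, Runkel and Schweigert [FFRS, Theorem 5.20], following Ostrik [Os], upgrade the isomorphism to a braided equivalence. They treat special symmetric Frobenius algebras in ribbon categories.
* Davydov, Nikshych and Ostrik [DNO, Corollary 3.8] prove a converse for **non-degenerate fusion** categories in characteristic zero. Indecomposable module categories then correspond bijectively to pairs of parents with a braided equivalence of their local modules. The operator algebraic version is in [BKL].
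* For degenerate braidings, the **invertible** module categories are described by autoequivalences of the Drinfeld centre [DN, Theorem 4.3], [SY3, §1.3]. Autoequivalences of slightly degenerate fusion categories are treated in [JMNR] and [LT].
* Without semisimplicity, Shimizu and Yadav [SY3], using [OU] and [CSZ], identify indecomposable exact module categories with Lagrangian algebras in the Drinfeld centre.

We remove non-degeneracy, semisimplicity and the restriction on the characteristic from the classification by parents. The bijection of [DNO] then fails to be injective or surjective, and we determine both failures exactly.

### 1.2 New results

The field $k$ is algebraically closed, of any characteristic. Tensor categories are finite in the sense of [EGNO]. We write $\mathcal Q'$ for the centralizer of a subcategory $\mathcal Q$ and $Z(\mathcal D)$ for the Drinfeld centre.

An algebra $A$ in a braided category $\mathcal B$ is *condensable* if it is commutative and simple. For fusion categories in characteristic zero, this means connected étale. Let $\mathcal B_A\supset\mathcal B_A^0$ be the categories of modules and of local modules, and let $F_A=-\otimes A$.

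**Definition 1.1.** Let $\mathcal P$ be a subcategory of a braided tensor category $\mathcal H$. A *datum* $\tau=(A_+,A_-,\varphi,\eta)$ for $(\mathcal H,\mathcal P)$ consists of

* condensable algebras $A_\pm\in\mathcal P'$;
* a braided equivalence $\varphi:\mathcal H^0_{A_+}\to\mathcal H^0_{A_-}$;
* a monoidal isomorphism $\eta:\varphi F_{A_+}|_{\mathcal P}\Rightarrow F_{A_-}|_{\mathcal P}$.

An isomorphism $\tau\to\tilde\tau$ consists of algebra isomorphisms $A_\pm\cong\tilde A_\pm$ and, after these identifications, a monoidal isomorphism $u:\tilde\varphi\Rightarrow\varphi$ with $\tilde\eta=\eta\circ uF_{A_+}$.

A *parent datum* of $\mathcal B$ is a datum for $(\mathcal B,\mathcal E)$, where $\mathcal E$ is the Müger centre of $\mathcal B$.

A *minimal extension* of a symmetric category $\mathcal E$ is a non-degenerate $\mathcal N\supset\mathcal E$ in which $\mathcal E'=\mathcal E$. A *trivialization* is a braided equivalence $\mathcal N\to Z(\mathcal E)$ whose restriction to $\mathcal E$ is isomorphic to the canonical embedding. Let $\operatorname{Triv}(\mathcal N)$ be the set of their isomorphism classes. If this set is non-empty, we call $\mathcal N$ *trivial*. The set is then a torsor over the group $\operatorname{Triv}(Z(\mathcal E))$, which is $\operatorname{Pic}(\mathcal E)$ by [DN, SY3].

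An indecomposable exact $\mathcal B$-module category $\mathcal M$ has two $\alpha$-induction functors $\alpha^\pm$ from $\mathcal B$ to its dual category.

**Theorem A.** *Let $\mathcal B$ be any braided finite tensor category, with Müger centre $\mathcal E$.*

1. *Every indecomposable exact module category $\mathcal M$ has a canonical parent datum $\tau(\mathcal M)$. The image of $\alpha^\pm$ is the category of $A_\pm$-modules. The intersection of the two images is both $\mathcal B^0_{A_+}$ and $\mathcal B^0_{A_-}$, and $\varphi$ is the resulting equivalence. Moreover,*
$$\operatorname{Hom}(\alpha^+X,\alpha^-Y)\cong\operatorname{Hom}(\varphi(q_+X),\,s_-Y),\tag{1}$$
*where $q_\pm X$ is the largest local quotient and $s_\pm X$ the largest local submodule of $X\otimes A_\pm$.*

2. *In any parent datum $\tau$, the largest transparent subalgebras of $A_+$ and $A_-$ are isomorphic to one algebra $R$. The datum determines a minimal extension $\mathcal N_\tau$ of $\mathcal E_R$, its **anomaly**.*

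3. *The equivalence classes of $\mathcal M$ with $\tau(\mathcal M)\cong\tau$ are in bijection with*
$$\operatorname{Triv}(\mathcal N_\tau)/\operatorname{Aut}(\tau).$$
*In particular, $\tau$ is realized by a module category if and only if its anomaly is trivial.*

There is a second form of the classification in which no obstruction appears. It always applies, since one may take $\mathcal H=Z(\mathcal B)$.

**Theorem B.** *Let $\mathcal B$ be a subcategory of any non-degenerate $\mathcal H$, and let $\mathcal P=\mathcal B'$. Equivalence classes of indecomposable exact $\mathcal B$-module categories are in bijection with isomorphism classes of data for $(\mathcal H,\mathcal P)$. The parent datum is obtained by restriction.*

*In particular, if $\mathcal P=\mathcal E$, a parent datum is realized if and only if $\varphi$ extends to a braided equivalence $\mathcal H^0_{A_+}\to\mathcal H^0_{A_-}$.*

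The type I data $(A,A,\mathrm{id},\mathrm{id})$ are therefore always realized. For $\mathcal H=Z(\mathcal B)$ and $A_\pm=\mathbf 1$, the data in Theorem B are those that describe the Picard group in [DN, SY3].

**Theorem C.** *A minimal extension of a symmetric category $\mathcal E$ occurs as an anomaly if and only if it is braided equivalent to a Drinfeld centre. In that case it occurs with $R=\mathbf 1$, for a category with Müger centre $\mathcal E$.*

*If the Müger centre of $\mathcal B$ has no condensable algebra other than $\mathbf 1$, then every parent datum of $\mathcal B$ is realized.*

Section 7 makes these results explicit for Müger centres $\operatorname{Rep}G$ and $\operatorname{sVec}$. It also characterizes the coupling matrices that occur in the setting of [BE].

To my knowledge, Theorems A(2,3), B and C are new already for unitary fusion categories with degenerate braiding. The classification by parents is also new for non-degenerate categories that are not semisimple.

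## 2. Preliminaries

### 2.1 Notation and quoted results

We write $|\cdot|$ for Frobenius–Perron dimension and $\mathcal B^{\rm rev}$ for $\mathcal B$ with the reversed braiding. Subcategories are full tensor subcategories closed under subquotients. An *embedding* is an equivalence onto a subcategory. The largest subobject of $X$ lying in $\mathcal Q$ is denoted $X\cap\mathcal Q$.

For a tensor functor $G$, the category $\operatorname{im}G$ consists of the subquotients of the objects $GX$. Let $G^R$ be the right adjoint and put $I_G=G^R(\mathbf 1)$. Thus $\operatorname{Hom}(X,I_G)=\operatorname{Hom}(GX,\mathbf 1)$, and the tensor product of morphisms makes $I_G$ an algebra. Note that $I_{G|\mathcal Q}=I_G\cap\mathcal Q$.

A tensor functor $G$ with braided source is *central* if the maps $G(c_{X,Y})$ extend to half-braidings
$$e_{X,W}:GX\otimes W\to W\otimes GX,$$
natural in $W\in\operatorname{im}G$. Such an extension is unique, by exactness of $\otimes$. It gives the unique braided lift of $G$ to $Z(\operatorname{im}G)$.

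We use the following results. For fusion categories in characteristic zero, they are all contained in [EGNO, DGNO, DMNO].

**(F1)** An embedding $\mathcal C\to\mathcal D$ satisfies $|\mathcal C|\le|\mathcal D|$, with equality only for an equivalence [EGNO, Proposition 6.3.3].

**(F2)** The centre $Z(\mathcal D)$ is non-degenerate of dimension $|\mathcal D|^2$. If $\mathcal X$ is non-degenerate, then $Z(\mathcal X)\simeq\mathcal X\boxtimes\mathcal X^{\rm rev}$, and each subcategory satisfies $\mathcal Q''=\mathcal Q$ and $|\mathcal Q||\mathcal Q'|=|\mathcal X|$ [EGNO, 7.16.6 and 8.6.3], [Sh, Theorems 1.1 and 4.9]. The Müger centre of a Deligne product is the product of the Müger centres [SY2, §4.2].

**(F3)** Let $A\in\mathcal B$ be condensable. Then $\mathcal B_A$ is a tensor category of dimension $|\mathcal B|/|A|$, in which a module $M$ has dimension $|M|/|A|$. Its subcategory $\mathcal B_A^0$ is braided. The functor $F_A$ is central with image $\mathcal B_A$, and $F_AX$ is local exactly when $X$ centralizes $A$ [CSZ, Theorem 7.1], [SY1, §5]. If $\mathcal B$ is non-degenerate, then so is $\mathcal B_A^0$, and $|\mathcal B_A^0|=|\mathcal B|/|A|^2$ [SY2, Theorem 1.1].

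**(F4)** If $G:\mathcal B\to\mathcal D$ is central, then $I_G$ is condensable. The functor $G^R$ induces a tensor equivalence $\operatorname{im}G\simeq\mathcal B_{I_G}$ under which $G$ becomes $F_{I_G}$ [SY1, Proposition 6.6 and Corollary 6.7].

**(F5)** A condensable algebra $L$ in a non-degenerate $\mathcal X$ is called *Lagrangian* if $|L|^2=|\mathcal X|$. In that case the lift $\mathcal X\to Z(\mathcal X_L)$ of $F_L$ is an equivalence [SY2, §4.1].

**(F6)** For an indecomposable exact $\mathcal D$-module category $\mathcal M$, the action functor $\alpha$ from $Z(\mathcal D)$ onto the dual category is central. The map $\mathcal M\mapsto I_\alpha$ is a bijection from equivalence classes of such module categories to isomorphism classes of Lagrangian algebras in $Z(\mathcal D)$ [SY3, §1.1]. Every condensable algebra in $Z(\mathcal D)$ embeds in a Lagrangian one [OU, Theorem 5.13].

We also use the standard transitivity of module categories; compare [FFRS, Lemma 4.13].

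**(T)** A condensable algebra in $\mathcal B^0_A$ is the same as a condensable $S\in\mathcal B$ with an algebra map $A\to S$. Such a map is injective, and the ideals of $S$ are the same in both categories. The category $(\mathcal B^0_A)_S$ consists of the $S$-modules that are local over $A$, and $(\mathcal B_A^0)^0_S=\mathcal B^0_S$. By (F3), being Lagrangian means the same in $\mathcal B$ and in $\mathcal B^0_A$.

Consequently, if $G$ is central and $A\to I_G$ is an algebra map, then $G\cong G_AF_A$ for the tensor functor $G_A(M)=GM\otimes_{GA}\mathbf 1$. The restriction of $G_A$ to $\mathcal B^0_A$ is central, with algebra $I_G$. Indeed, under (F4) it is $-\otimes_AI_G$.

Finally, apply (F4) to $F_{A_1}\boxtimes F_{A_2}$. This shows that $A_1\boxtimes A_2$ is condensable and that its module category is the Deligne product of the two module categories. The product of the categories of local modules embeds in the local modules over $A_1\boxtimes A_2$. For non-degenerate factors this embedding is an equivalence, by dimension.

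### 2.2 Three lemmas

These lemmas are variants of familiar facts about fusion categories; compare [DMNO, DNO].

**Lemma 2.1.** *Let $S\in\mathcal B$ be condensable, let $\mathcal Q\subset\mathcal B$, and put $A=S\cap\mathcal Q$. Then $A$ is condensable, and*
$$-\otimes_AS:\mathcal Q_A\to\operatorname{im}(F_S|_{\mathcal Q})$$
*is an equivalence with inverse $W\mapsto W\cap\mathcal Q$. In particular, this image has dimension $|\mathcal Q|/|A|$, and $F_S|_{\mathcal Q}$ is an embedding exactly when $A=\mathbf 1$.*

*Proof.* Apply (F4) to $F_S|_{\mathcal Q}$, whose right adjoint is $W\mapsto W\cap\mathcal Q$. The left adjoint of the resulting equivalence is $-\otimes_AS$. ∎

**Lemma 2.2.** *Let $\mathcal X$ be non-degenerate and let $A\in\mathcal Q\subset\mathcal X$ be condensable. Then $\mathcal Q^0_A$ and $\operatorname{im}(F_A|_{\mathcal Q'})$ are each other's centralizers in $\mathcal X^0_A$. Moreover,*
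$$|\mathcal Q_A^0|=|\mathcal Q|\,|A\cap\mathcal Q'|/|A|^2.$$

*Proof.* Let $X\in\mathcal Q'$ and $M\in\mathcal X^0_A$. The module $F_AX$ is local. Under $F_AX\otimes_AM\cong X\otimes M$, its double braiding with $M$ is that of $X$ with $M$ in $\mathcal X$. Hence $M$ centralizes $\operatorname{im}(F_A|_{\mathcal Q'})$ exactly when $M\in\mathcal Q''=\mathcal Q$. The remaining claims follow from (F2), (F3) and Lemma 2.1. ∎

The dimension formula is also [SY2, Theorem 1.1(2)].

Let $\psi:\mathcal P_+\to\mathcal P_-$ be a braid-reversing equivalence. The functor
$$m_\psi:\mathcal P_+\boxtimes\mathcal P_-\to\mathcal P_-,\qquad X\boxtimes Y\mapsto\psi X\otimes Y,$$
is central, since it factors through $\mathcal P_-^{\rm rev}\boxtimes\mathcal P_-\to Z(\mathcal P_-)$. Put $K_\psi=I_{m_\psi}$. This is the canonical, or Longo–Rehren, algebra. It has dimension $|\mathcal P_+|$ and meets each factor in $\mathbf 1$. For the identity $\mathcal P\to\mathcal P^{\rm rev}$ we write $K_{\mathcal P}$.

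**Lemma 2.3.** *Let $G:\mathcal P_+\boxtimes\mathcal P_-\to\mathcal D$ be central, with restrictions $G_\pm$ to the factors. Algebra maps $K_\psi\to I_G$ correspond bijectively to monoidal isomorphisms $u:G_+\Rightarrow G_-\psi$. On morphisms out of $X\boxtimes Y$, the map attached to $u$ is*
$$\hat u:\operatorname{Hom}(\psi X\otimes Y,\mathbf 1)\to\operatorname{Hom}(G_+X\otimes G_-Y,\mathbf 1),\qquad \hat u(f)=G_-(f)\circ(u_X\otimes\mathrm{id}).\tag{2}$$

*Proof.* The objects $X\boxtimes Y$ include a projective generator. So a morphism $K_\psi\to I_G$ is the same as a natural family of linear maps between the spaces in (2), and multiplicativity can be tested on these objects.

By rigidity, such a family consists of maps $\operatorname{Hom}(\psi X,Y^*)\to\operatorname{Hom}(G_+X,G_-(Y^*))$. By Yoneda's lemma it equals $\hat u$ for a unique natural transformation $u$. It is unital exactly when $u_{\mathbf 1}=\mathrm{id}$.

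For $f:\psi X\otimes Y\to\mathbf 1$ and $g:\psi X_1\otimes Y_1\to\mathbf 1$, the product in $K_\psi$ is
$$f*g=(f\otimes g)\circ(\mathrm{id}\otimes c^{-1}_{Y,\psi X_1}\otimes\mathrm{id}).$$
The product in $I_G$ has the same form, with $e^{-1}_{\mathbf 1\boxtimes Y,\,G_+X_1}$ in the middle. Naturality of this half-braiding with respect to $u_{X_1}$ gives
$$\hat u(f)*\hat u(g)=G_-(f*g)\circ(u_X\otimes u_{X_1}\otimes\mathrm{id}).$$
On the other hand,
$$\hat u(f*g)=G_-(f*g)\circ(u_{X\otimes X_1}\otimes\mathrm{id}).$$
These agree if $u$ is monoidal. Conversely, take $f$ and $g$ to be evaluation maps. Then $G_-(f*g)$ is a perfect pairing, so equality forces $u_{X\otimes X_1}=u_X\otimes u_{X_1}$. Finally, a monoidal transformation of tensor functors is invertible, by rigidity. ∎

Formula (2) shows that the correspondence is compatible with restriction to subcategories of $\mathcal P_+$.

## 3. The parents

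We prove Theorem A in a more general setting, which allows different left and right categories. In Sections 3 and 4, fix a non-degenerate $\mathcal X$ and subcategories $\mathcal B_\pm$ with $\mathcal B_-=\mathcal B_+'$. Put
$$\mathcal E=\mathcal B_+\cap\mathcal B_-,\qquad\mathcal W=\mathcal B_+\boxtimes\mathcal B_-.$$
Then $\mathcal E$ is the Müger centre of both $\mathcal B_+$ and $\mathcal B_-$. The tensor product gives a braided functor $\mu:\mathcal W\to\mathcal X$. Its image $\mathcal T$ satisfies $\mathcal T'=\mathcal E$.

A *parent datum* now consists of condensable algebras $A_\pm\in\mathcal B_\pm$, a braid-reversing equivalence
$$\varphi:\mathcal C_+\to\mathcal C_-,\qquad\mathcal C_\pm=(\mathcal B_\pm)^0_{A_\pm},$$
and a monoidal isomorphism $\eta:\varphi F_{A_+}|_{\mathcal E}\Rightarrow F_{A_-}|_{\mathcal E}$. Isomorphisms are defined as before.

For Theorem A we take $\mathcal X=Z(\mathcal B)$, $\mathcal B_+=\mathcal B$ and $\mathcal B_-=\mathcal B^{\rm rev}$. These subcategories centralize each other, so they are mutual centralizers by (F2). The two notions of parent datum agree. By (F4) and (F6), module categories correspond to Lagrangian algebras $L$, and $\alpha^\pm=F_L|_{\mathcal B_\pm}$.

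Let $L\in\mathcal X$ be Lagrangian. Put
$$A_\pm=L\cap\mathcal B_\pm,\qquad\mathcal D_\pm=\operatorname{im}(F_L|_{\mathcal B_\pm}),\qquad\mathcal D_0=\mathcal D_+\cap\mathcal D_-.$$
Lemma 2.1 gives equivalences $\iota_\pm=-\otimes_{A_\pm}L:(\mathcal B_\pm)_{A_\pm}\to\mathcal D_\pm$.

**Proposition 3.1.** *We have $\iota_\pm(\mathcal C_\pm)=\mathcal D_0$. The equivalence $\varphi=\iota_-^{-1}\iota_+:\mathcal C_+\to\mathcal C_-$ reverses the braiding, and (1) holds.*

*Proof.* **Step 1: $\iota_+(\mathcal C_+)\subset\mathcal D_-$.** Put $\mathcal X_1=\mathcal X^0_{A_+}$ and $\mathcal Q=\operatorname{im}(F_{A_+}|_{\mathcal B_-})$. By Lemma 2.2, $\mathcal C_+$ and $\mathcal Q$ are mutual centralizers in $\mathcal X_1$. Regard $L$ as an algebra in $\mathcal X_1$, and set
$$S=L\cap\mathcal Q,\qquad\mathcal X_2=(\mathcal X_1)^0_S,\qquad\mathcal D_2=(\mathcal X_2)_L\subset\mathcal X_L.$$
The algebra $L$ is Lagrangian in $\mathcal X_2$. By Lemma 2.2 again, $F_S$ maps $\mathcal C_+$ into $\mathcal X_2$, and
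$$|\mathcal D_2|^2=|\mathcal X_2|=|\operatorname{im}(F_S|_{\mathcal C_+})|\,|\mathcal Q^0_S|\le|\mathcal C_+|\,|\mathcal Q_S^0|.$$
By Lemma 2.1, both $\iota_+:\mathcal C_+\to\mathcal D_2$ and $-\otimes_SL:\mathcal Q^0_S\to\mathcal D_2$ are embeddings. The inequality and (F1) force both to be equivalences. The second takes values in $\mathcal D_-$. Hence $\iota_+(\mathcal C_+)=\mathcal D_2\subset\mathcal D_-$.

**Step 2: $\mathcal D_0\subset\iota_+(\mathcal C_+)$.** For $Y\in\mathcal B_-$, the module $Y\otimes L=F_{A_+}Y\otimes_{A_+}L$ is local over $A_+$. So every $W\in\mathcal D_-$ is local over $A_+$. If also $W\in\mathcal D_+$, then $\iota_+^{-1}W=W\cap\mathcal B_+$ is an $A_+$-submodule of $W$, and is therefore local.

Thus $\iota_+(\mathcal C_+)=\mathcal D_0$. The same argument applies with the signs exchanged.

**Step 3: the braiding.** Multiplication in $L$ gives an algebra map $A_+\boxtimes A_-\to\mu^RL=I_{F_L\mu}$. By (T) we obtain a central functor
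$$G:\mathcal C_+\boxtimes\mathcal C_-\to\mathcal D_0,\qquad G(M\boxtimes N)=\iota_+M\otimes\iota_-N,\qquad I_G\subset\mu^RL.\tag{3}$$
Let $c^\pm$ be the braiding on $\mathcal D_0$ transported from $\mathcal C_\pm$. Every object of $\mathcal D_0$ comes from $\mathcal C_+$ and also from $\mathcal C_-$. Hence the half-braidings of $G$ satisfy $e_{M\boxtimes\mathbf 1,W}=c^+_{\iota_+M,W}$ and $e_{\mathbf 1\boxtimes N,W}=c^-_{\iota_-N,W}$. Therefore
$$c^-_{\iota_-N,\iota_+M}\,c^+_{\iota_+M,\iota_-N}=G(c_{\mathbf 1\boxtimes N,M\boxtimes\mathbf 1}\,c_{M\boxtimes\mathbf 1,\mathbf 1\boxtimes N})=\mathrm{id}.$$

**Step 4: formula (1).** Let $X\in\mathcal B_+$ and $Y\in\mathcal B_-$. The image of any morphism $F_LX\to F_LY$ lies in $\mathcal D_0$. So the morphism factors uniquely through a morphism $\iota_+(q_+X)\to\iota_-(s_-Y)$. ∎

For $V\in\mathcal E$ there are canonical monoidal isomorphisms $\iota_+F_{A_+}V\cong F_LV\cong\iota_-F_{A_-}V$. Applying $\iota_-^{-1}$ defines $\eta$, and hence a parent datum $\tau(L)$. This proves Theorem A(1).

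## 4. The anomaly

### 4.1 The algebra of a parent datum

The algebra $J=I_\mu\in\mathcal W$ contains $J\cap(\mathcal E\boxtimes\mathcal E)=K_{\mathcal E}$. Its dimension is
$$|J|=|\mathcal W|/|\mathcal T|=|\mathcal X|/|\mathcal T|=|\mathcal E|.$$
So $J=K_{\mathcal E}$, and in particular $J$ is transparent.

By (F4), $\mu^R$ gives an equivalence $\mathcal T\simeq\mathcal W_J=\mathcal W_J^0$. It is braided, because $\mu$ and $F_J$ are braided and every module is a quotient of a free one. By (T), $\mu^R$ therefore identifies condensable algebras in $\mathcal T$ with condensable algebras in $\mathcal W$ equipped with an algebra map from $J$.

For any condensable $S\in\mathcal X$, the structure map $J\to\mu^RS=I_{F_S\mu}$ is $f\mapsto F_S(f)$ on Hom spaces. Under Lemma 2.3 it corresponds to the identity of $F_S|_{\mathcal E}$.

Now let $\tau=(A_+,A_-,\varphi,\eta)$ be any parent datum. The algebra
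$$K_\varphi\in\mathcal C_+\boxtimes\mathcal C_-\subset\mathcal W^0_{A_+\boxtimes A_-}$$
is condensable in $\mathcal W$ by (T). Composing right adjoints shows that $K_\varphi\cap(\mathcal E\boxtimes\mathcal E)$ is the algebra of the central functor
$$V\boxtimes V_1\mapsto\varphi F_{A_+}V\otimes F_{A_-}V_1.$$
By Lemma 2.3, $\eta$ defines an algebra map $j_\eta:J\to K_\varphi$.

**Definition 4.1.** Let $\Lambda_\tau\in\mathcal T$ be the condensable algebra corresponding to $(K_\varphi,j_\eta)$. Put
$$R=\Lambda_\tau\cap\mathcal E,\qquad\mathcal N_\tau=\mathcal X^0_{\Lambda_\tau},\qquad\mathcal E_\tau=\operatorname{im}(F_{\Lambda_\tau}|_{\mathcal E})\simeq\mathcal E_R.$$
The *anomaly* of $\tau$ is the inclusion $\mathcal E_\tau\subset\mathcal N_\tau$.

**Proposition 4.2.**

(a) *$\Lambda_\tau\cap\mathcal B_\pm=A_\pm$. Hence $A_+\cap\mathcal E=R=A_-\cap\mathcal E$.*

(b) *$\mathcal N_\tau$ is a minimal extension of $\mathcal E_\tau$, and $\mathcal T^0_{\Lambda_\tau}=\mathcal E_\tau$.*

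(c) *Isomorphisms $\tau\to\tilde\tau$ correspond bijectively to algebra isomorphisms $\Lambda_\tau\to\Lambda_{\tilde\tau}$, compatibly with composition.*

(d) *For a condensable $S\supset\Lambda_\tau$ in $\mathcal X$, the following are equivalent: (i) $S\cap\mathcal T=\Lambda_\tau$; (ii) $S\cap\mathcal E_\tau=\mathbf 1$ in $\mathcal N_\tau$; (iii) $S\cap\mathcal E=R$.*

(e) *For every Lagrangian $L$ we have $L\cap\mathcal T\cong\Lambda_{\tau(L)}$.*

*Proof.* (a) The functor $q_\pm$ is left adjoint to the forgetful functor $\mathcal C_\pm\to\mathcal B_\pm$. So for $X\in\mathcal B_+$ and $Y\in\mathcal B_-$,
$$\operatorname{Hom}(X\otimes Y,\Lambda_\tau)=\operatorname{Hom}_{\mathcal W}(X\boxtimes Y,K_\varphi)=\operatorname{Hom}_{\mathcal C_-}(\varphi(q_+X)\otimes q_-Y,\mathbf 1).$$
For $Y=\mathbf 1$ this is $\operatorname{Hom}(X,A_+)$. Hence the inclusion $A_+\subset\Lambda_\tau\cap\mathcal B_+$ is an equality. The case $X=\mathbf 1$ treats $A_-$.

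(b) By (F3), $|\Lambda_\tau|=|\mathcal C_+||A_+||A_-|/|\mathcal E|$. By Lemma 2.2 and (a), $|\mathcal C_\pm||A_\pm|^2=|\mathcal B_\pm||R|$. Since $|\mathcal C_+|=|\mathcal C_-|$, we get
$$|\Lambda_\tau|^2=\frac{|\mathcal B_+||\mathcal B_-||R|^2}{|\mathcal E|^2}=\frac{|\mathcal X|}{|\mathcal E_\tau|^2}.$$
Thus $|\mathcal N_\tau|=|\mathcal E_\tau|^2$. The category $\mathcal E_\tau$ is symmetric, so it is its own centralizer by (F1) and (F2). By Lemma 2.2 with $\mathcal Q=\mathcal T$, this centralizer is $\mathcal T^0_{\Lambda_\tau}$.

(c) An isomorphism $\Lambda_\tau\to\Lambda_{\tilde\tau}$ is an algebra isomorphism $g:K_\varphi\to K_{\tilde\varphi}$ in $\mathcal W$ with $gj_\eta=j_{\tilde\eta}$. By (a), it restricts to isomorphisms $A_\pm\to\tilde A_\pm$. Fix such isomorphisms and use them as identifications.

The maps $g$ extending them are the algebra isomorphisms $K_\varphi\to K_{\tilde\varphi}$ in $\mathcal C_+\boxtimes\mathcal C_-$. By Lemma 2.3 with $G=m_{\tilde\varphi}$, these correspond to monoidal isomorphisms $u:\tilde\varphi\Rightarrow\varphi$. By (2), the composite $gj_\eta$ corresponds to $\eta\circ uF_{A_+}$. So $gj_\eta=j_{\tilde\eta}$ is exactly the condition in Definition 1.1. Compatibility with composition also follows from (2).

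(d) By (b), the $\Lambda_\tau$-module $S\cap\mathcal T$ is the largest subobject of $S\in\mathcal N_\tau$ that lies in $\mathcal E_\tau$. This gives (i)⇔(ii).

The categories $\mathcal E$ and $\mathcal E_\tau$ have the same image in $\mathcal X_S$. Lemma 2.1, applied in $\mathcal X$ and in $\mathcal N_\tau$, gives
$$|\mathcal E|/|S\cap\mathcal E|=|\mathcal E_\tau|/|S\cap\mathcal E_\tau|,$$
where the last dimension is taken in $\mathcal N_\tau$. Since $|\mathcal E_\tau|=|\mathcal E|/|R|$, this gives (ii)⇔(iii).

(e) Let $\tau=\tau(L)$, and let $u:\iota_+\Rightarrow\iota_-\varphi$ be the tautological isomorphism. Lemma 2.3, applied to the functor (3), gives an algebra map $a:K_\varphi\to\mu^RL$.

By (2), $aj_\eta$ corresponds to $\iota_-\eta\circ uF_{A_+}$. By the definition of $\eta$, this is the identity of $F_L|_{\mathcal E}$. So $a$ commutes with the maps from $J$, and it defines an inclusion $\Lambda_\tau\subset L$. Finally, $L\cap\mathcal E=A_+\cap\mathcal E=R$, so (d) applies. ∎

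### 4.2 The classification

**Lemma 4.3.** *For any minimal extension $\mathcal F\subset\mathcal N$, the set $\operatorname{Triv}(\mathcal N)$ is in bijection with the isomorphism classes of Lagrangian algebras $L\in\mathcal N$ with $L\cap\mathcal F=\mathbf 1$.*

*Proof.* Let $U:Z(\mathcal F)\to\mathcal F$ be the forgetful functor. For a trivialization $\Phi$, the functor $U\Phi$ is central and restricts to the identity on $\mathcal F$, up to isomorphism. So $I_{U\Phi}$ is Lagrangian and meets $\mathcal F$ in $\mathbf 1$.

Conversely, let $L$ be such an algebra. By Lemma 2.1 and (F1), $F_L|_{\mathcal F}:\mathcal F\to\mathcal N_L$ is an equivalence. Call its inverse $h_L$. By (F5), the braided lift $\Phi_L$ of $h_LF_L$ is an equivalence $\mathcal N\to Z(\mathcal F)$. On $\mathcal F$ it lifts the identity, so it is a trivialization. Clearly $I_{U\Phi_L}\cong L$.

If $L=I_{U\Phi}$, then (F4) gives $U\Phi\cong hF_L$ for some equivalence $h$. Restricting to $\mathcal F$ shows that $h\cong h_L$. Uniqueness of braided lifts gives $\Phi\cong\Phi_L$. ∎

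**Theorem 4.4.** *For every parent datum $\tau$, the isomorphism classes of Lagrangian $L\in\mathcal X$ with $\tau(L)\cong\tau$ are in bijection with $\operatorname{Triv}(\mathcal N_\tau)/\operatorname{Aut}(\tau)$.*

*Proof.* By Proposition 4.2(c,e), $\tau(L)\cong\tau$ holds exactly when $L\cap\mathcal T\cong\Lambda_\tau$.

Consider pairs $(L,i)$, where $L$ is Lagrangian and $i:\Lambda_\tau\to L\cap\mathcal T$ is an algebra isomorphism. By (T) and Proposition 4.2(d), these are the Lagrangian algebras of $\mathcal N_\tau$ that meet $\mathcal E_\tau$ in $\mathbf 1$. By Lemma 4.3, their isomorphism classes form $\operatorname{Triv}(\mathcal N_\tau)$.

The group $\operatorname{Aut}(\tau)=\operatorname{Aut}(\Lambda_\tau)$ acts on these classes by precomposition with $i$. Two pairs lie in the same orbit exactly when their algebras $L$ are isomorphic. ∎

Together with Proposition 4.2(a,b) and (F6), this completes the proof of Theorem A.

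## 5. Proof of Theorem B

**Lemma 5.1.** *Let $\mathcal H_\pm$ be non-degenerate categories, each containing a braided category $\mathcal P$ as a subcategory. There is a bijection between the isomorphism classes of:*

* *Lagrangian algebras $L\in\mathcal H_+\boxtimes\mathcal H_-^{\rm rev}$ equipped with an algebra map $K_{\mathcal P}\to L$;*
* *tuples $(A_+,A_-,\Phi,v)$, where $A_\pm\in\mathcal H_\pm$ are condensable and centralize $\mathcal P$, the functor $\Phi:(\mathcal H_+)^0_{A_+}\to(\mathcal H_-)^0_{A_-}$ is a braided equivalence, and $v:\Phi F_{A_+}|_{\mathcal P}\Rightarrow F_{A_-}|_{\mathcal P}$ is a monoidal isomorphism.*

*Here $L=K_\Phi$, and $A_\pm$ are the intersections of $L$ with the two factors.*

*Proof.* Apply Section 4 to the two factors of $\mathcal H_+\boxtimes\mathcal H_-^{\rm rev}$. Their intersection is $\operatorname{Vec}$, so $\mathcal T=\mathcal X$ and every $\Lambda_\tau$ is Lagrangian. By Proposition 4.2(c,e), $(A_+,A_-,\Phi)\mapsto K_\Phi$ is an equivalence from the groupoid of parent data to the groupoid of Lagrangian algebras.

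By Lemma 2.3, a map $K_{\mathcal P}\to L$ is a monoidal isomorphism
$$F_L(X\boxtimes\mathbf 1)\cong F_L(\mathbf 1\boxtimes X),\qquad X\in\mathcal P.$$
If one exists, these objects lie in $\mathcal D_0$. By Proposition 3.1 the modules $F_{A_\pm}X$ are then local, so $A_\pm$ centralize $\mathcal P$.

When $A_\pm$ centralize $\mathcal P$, the functor $\iota_-^{-1}$ identifies such isomorphisms with the isomorphisms $v$. As in Proposition 4.2(c), formula (2) shows that an isomorphism of Lagrangian algebras respects the maps from $K_{\mathcal P}$ exactly when it respects $v$. ∎

For fusion categories, the next lemma is a case of [DMNO, Theorem 4.10].

**Lemma 5.2.** *Let $\mathcal H$ be non-degenerate, $\mathcal B\subset\mathcal H$ and $\mathcal P=\mathcal B'$. There is a braided equivalence*
$$\Theta:(\mathcal H\boxtimes\mathcal H^{\rm rev})^0_{K_{\mathcal P}}\to Z(\mathcal B)$$
*such that $\Theta F_{K_{\mathcal P}}$, restricted to $\mathcal B\boxtimes\mathcal B^{\rm rev}$, is isomorphic to the canonical functor $\mu$.*

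*Proof.* Let $m:\mathcal H\boxtimes\mathcal H^{\rm rev}\to\mathcal H$ be the tensor product functor. Its algebra $K_{\mathcal H}$ is Lagrangian and contains $K=K_{\mathcal P}$. By (T), the restriction of $m_K$ to local modules is central, with Lagrangian algebra $K_{\mathcal H}$. Its image therefore has dimension $|\mathcal H|/|\mathcal P|=|\mathcal B|$.

The free modules on objects of $\mathcal B\boxtimes\mathcal B^{\rm rev}$ are local. So this image contains $\mathcal B$, and hence equals $\mathcal B$. By (F5), the braided lift $\Theta$ is an equivalence. Both $\Theta F_K$ and $\mu$ lift the tensor product functor $\mathcal B\boxtimes\mathcal B^{\rm rev}\to\mathcal B$, so they are isomorphic. ∎

*Proof of Theorem B.* By (F6), Lemma 5.2 and (T), module categories correspond to Lagrangian algebras $\hat L\in\mathcal H\boxtimes\mathcal H^{\rm rev}$ equipped with a map $K_{\mathcal P}\to\hat L$. By Lemma 5.1, these correspond to data $(A_+,A_-,\Phi,v)$ for $(\mathcal H,\mathcal P)$. This is the asserted bijection.

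We have $A_\pm\in\mathcal P'=\mathcal B$. By Lemma 2.2, $\mathcal B^0_{A_\pm}$ is the centralizer of $\operatorname{im}(F_{A_\pm}|_{\mathcal P})$. So $\Phi$ restricts to an equivalence $\varphi:\mathcal B^0_{A_+}\to\mathcal B^0_{A_-}$. Also, $v$ restricts to an isomorphism $\eta$ on $\mathcal E=\mathcal B\cap\mathcal P$. Call the resulting parent datum $\tau$. It remains to show that $\tau\cong\tau(L)$ for $L=\Theta(\hat L)$.

Taking right adjoints in Lemma 5.2 gives $\mu^RL=\hat L\cap\mathcal W$, where $\mathcal W=\mathcal B\boxtimes\mathcal B^{\rm rev}$. The structure map from $J=K_{\mathcal E}$ is the restriction of $K_{\mathcal P}\to\hat L$. Now
$$K_\varphi=K_\Phi\cap(\mathcal C_+\boxtimes\mathcal C_-)\subset\hat L\cap\mathcal W.$$
This inclusion commutes with the maps from $J$, because $\eta=v|_{\mathcal E}$. Hence $\Lambda_\tau\subset L$. Moreover,
$$L\cap\mathcal E=\hat L\cap(\mathcal E\boxtimes\mathbf 1)=A_+\cap\mathcal E.$$
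Proposition 4.2(d) gives $L\cap\mathcal T=\Lambda_\tau$. Parts (c) and (e) then give $\tau(L)\cong\tau$.

If $\mathcal P=\mathcal E$, any extension $\Phi$ of $\varphi$ forms a datum with $v=\eta$. This proves the last assertion. ∎

## 6. Proof of Theorem C

**Anomalies are Drinfeld centres.** Let $\tau$ be a parent datum of $\mathcal B$. By (F6), $\Lambda_\tau$ embeds in a Lagrangian algebra $L\in Z(\mathcal B)$. Then $L$ is Lagrangian in $\mathcal N_\tau$, so $\mathcal N_\tau$ is a Drinfeld centre by (F5).

**The vanishing criterion.** Suppose that $\mathbf 1$ is the only condensable algebra in the Müger centre $\mathcal E$. Then $R=\mathbf 1$ and $\mathcal E_\tau\simeq\mathcal E$. For the algebra $L$ just chosen, $L\cap\mathcal E_\tau$ is condensable, so it equals $\mathbf 1$. By Lemma 4.3 the anomaly is trivial.

**Construction of a prescribed anomaly.** Let $\mathcal E\subset\mathcal N$ be a minimal extension that is a Drinfeld centre. Choose a Lagrangian algebra $L_0\in\mathcal N$. The category $\mathcal B=\mathcal N\boxtimes\mathcal E$ has Müger centre $\mathbf 1\boxtimes\mathcal E$, and
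$$\mathcal X=Z(\mathcal B)\simeq\mathcal N\boxtimes Z(\mathcal E)\boxtimes\mathcal N^{\rm rev}.$$
Let $\mathcal E_1,\mathcal E_2,\mathcal E_3$ be the copies of $\mathcal E$ in the three factors. Let $K_{ij}$ be the copy of $K_{\mathcal E}$ in $\mathcal E_i\boxtimes\mathcal E_j$. Then $\mathcal B_+=\mathcal N\boxtimes\mathcal E_2$ and $\mathcal B_-=\mathcal E_2\boxtimes\mathcal N^{\rm rev}$.

Take $A_+=K_{12}$, and take $A_-=L_0$ in the third factor. Both have dimension $|\mathcal E|$ and meet $\mathcal E_2$ in $\mathbf 1$. Since $|\mathcal B|=|\mathcal E|^3$, Lemma 2.2 gives $|\mathcal C_\pm|=|\mathcal E|$. By Lemma 2.1, the functors $F_{A_\pm}:\mathcal E_2\to\mathcal C_\pm$ are equivalences. So $\varphi=F_{A_-}F_{A_+}^{-1}$, with the evident $\eta$, defines a parent datum $\tau$ with $R=\mathbf 1$.

The condensable algebra $K_{12}\boxtimes L_0$ maps to $\Lambda_\tau$ by multiplication. Both have dimension $|\mathcal E|^2$, so they are isomorphic. As an extension of $\mathcal E_2$, the anomaly is therefore
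$$\mathcal N_\tau\simeq\mathcal N_1:=(\mathcal N\boxtimes Z(\mathcal E))^0_{K_{12}}.$$

**Identification of $\mathcal N_1$.** We show that $\mathcal N_1\simeq\mathcal N$ as extensions of $\mathcal E$. For unitary fusion categories this is the unit law of Lan, Kong and Wen [LKW]. The following argument works in general.

Lemma 5.2, with $\mathcal H=\mathcal N$ and $\mathcal B=\mathcal P=\mathcal E$, gives
$$\mathcal X^0_{K_{13}}\simeq Z(\mathcal E)\boxtimes Z(\mathcal E).$$
Here $\mathcal E_1$ and $\mathcal E_3$ map canonically into one factor, and $\mathcal E_2$ into the other.

The algebra of the forgetful functor $Z(\mathcal E)\to\mathcal E$ is also Lagrangian in $Z(\mathcal E)^{\rm rev}$, and it meets $\mathcal E$ in $\mathbf 1$. By Lemma 4.3, there is a braid-reversing autoequivalence $\psi$ of $Z(\mathcal E)$ whose restriction to $\mathcal E$ is isomorphic to the identity.

Regard $L=K_\psi$ as a Lagrangian algebra of $\mathcal X$. The three functors $F_L|_{\mathcal E_i}$ are monoidally isomorphic embeddings. By Lemma 2.3 there is an algebra map $K_{12}\to L$. So $L$ is a Lagrangian algebra in
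$$\mathcal X^0_{K_{12}}=\mathcal N_1\boxtimes\mathcal N^{\rm rev}.$$
In this category, Lemma 2.3 applied to $\mathcal E_2$ and $\mathcal E_3$ gives a map $K_{\mathcal E}\to L$.

Now apply Lemma 5.1 with $\mathcal P=\mathcal E$. The two algebras it produces centralize $\mathcal E$. Both extensions are minimal, so these algebras lie in $\mathcal E_2$ and $\mathcal E_3$ respectively. They are trivial by Lemma 2.1, since $F_L$ is an embedding on these subcategories. The remaining pair $(\Phi,v)$ is an equivalence of extensions $\mathcal N_1\simeq\mathcal N$. ∎

## 7. Consequences and examples

In this section $k$ has characteristic zero.

**Corollary 7.1.** *If the Müger centre of $\mathcal B$ is $\operatorname{sVec}$, then every parent datum is realized, by either one or two module categories.*

*Proof.* The odd part of a commutative algebra in $\operatorname{sVec}$ generates a nilpotent ideal. So $\mathbf 1$ is the only condensable algebra, and Theorem C applies. The count follows from Theorem A(3) and $\operatorname{Pic}(\operatorname{sVec})=\mathbb Z/2$ [Ca]. ∎

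**Corollary 7.2.** *Let $\mathcal B$ be a fusion category with Müger centre $\operatorname{Rep}G$. A parent datum $\tau$ determines, up to conjugacy, a subgroup $G_0\le G$ and a class*
$$\omega_\tau\in H^3(G_0,k^\times).$$
*It is realized exactly when $\omega_\tau=0$. In that case its realizations are the $\operatorname{Aut}(\tau)$-orbits on an $H^2(G_0,k^\times)$-torsor. For every finite group $G$, every class in $H^3(G,k^\times)$ occurs for some such $\mathcal B$ and $\tau$.*

*Proof.* We have $R=\operatorname{Fun}(G/G_0)$ for some $G_0$, and $\mathcal E_R=\operatorname{Rep}G_0$. The category $\mathcal N_\tau$ is a fusion category. The minimal extensions of $\operatorname{Rep}G_0$ by fusion categories are the centres $Z(\operatorname{Vec}_{G_0}^\omega)$. They are classified by $\omega\in H^3(G_0,k^\times)$, with $\omega=0$ the trivial extension [DGNO, §4.4], [LKW]. Also $\operatorname{Pic}(\operatorname{Rep}G_0)=H^2(G_0,k^\times)$ [Ca]. Apply Theorem A and the construction in Section 6. ∎

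We now return to the setting of [BE].

**Corollary 7.3.** *Let $\mathcal B$ be generated by a finite, possibly degenerately braided system of endomorphisms of a type III factor $N$. The coupling matrices of the subfactors $N\subset M$ with dual canonical endomorphism in $\mathcal B$ are exactly the matrices*
$$z_{\lambda\mu}=\sum_{t\in\operatorname{Irr}\mathcal B^0_{A_+}}\dim\operatorname{Hom}_{\mathcal B}(\lambda,t)\,\dim\operatorname{Hom}_{\mathcal B}(\mu,\varphi t),$$
*where $(A_+,A_-,\varphi,\eta)$ runs over the parent data with trivial anomaly.*

*Proof.* Such subfactors correspond to simple Q-systems in $\mathcal B$ [Lo]. Their $\alpha$-induction is that of the associated module category [Os, BKL]. Conversely, every indecomposable semisimple module category comes from a connected separable algebra [Os, EGNO]. Every separable algebra in a unitary fusion category is isomorphic to a Q-system [GYZ]. The claim now follows from Theorem A(3) and formula (1). ∎

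**Example 7.4 (an automorphism invariant with no subfactor).** Let $\mathcal B$ be the unitary pointed braided category on $\{1,e,s,se\}\cong(\mathbb Z/2)^2$ with quadratic form
$$q(1)=q(e)=1,\qquad q(s)=q(se)=i.$$
Its Müger centre is $\langle e\rangle=\operatorname{Rep}(\mathbb Z/2)$. The transposition $s\leftrightarrow se$ preserves $q$. So it comes from a braided autoequivalence $\varphi$, whose restriction to $\langle e\rangle$ is isomorphic to the identity. This gives a parent datum $(\mathbf 1,\mathbf 1,\varphi,\eta)$. Its permutation matrix commutes with the $S$- and $T$-matrices.

The associator is cohomologically non-trivial on $\langle s\rangle$ and on $\langle se\rangle$. By [EGNO, Example 9.7.2], the only indecomposable module categories are therefore $\mathcal B$ and $\mathcal B_{\mathbf 1\oplus e}$. They realize the two type I data. Their coupling matrices are the identity and the matrix of
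$$|\chi_1+\chi_e|^2+|\chi_s+\chi_{se}|^2.$$
So no subfactor realizes the transposition. Its anomaly is the non-zero class in $H^3(\mathbb Z/2,\mathbb C^\times)$.

**Example 7.5 (one datum, several module categories).** For $\mathcal B=\operatorname{Rep}G$, the module categories with $A_\pm=\mathbf 1$ are the invertible ones. They are indexed by $H^2(G,k^\times)$. Since $\mathcal E=\mathcal B$, the isomorphism $\eta$ trivializes $\varphi$. So they all have the same parent datum $(\mathbf 1,\mathbf 1,\mathrm{id},\mathrm{id})$.
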